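\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[On homaloidal polynomials of degree 8]{On homaloidal polynomial
functions of degree 8 and arbitrary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A homogeneous polynomial function is EKP-homaloidal when its multiplicative
  Legendre transform is a polynomial. The problem of classifying these
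  functions comes from work of Etingof, Kazhdan and Polishchuk. In degree
  three, Chaput and Sabatino solved it by producing a large group of symmetries
  and a Jordan algebra. We prove that in degree eight the problem is universal.
  To every finite dimensional algebra $A$, subject to no identity, we attach an
  explicit irreducible EKP-homaloidal polynomial of degree eight. This
  polynomial determines $A$ up to isomorphism, and its projective symmetry
  group is $\Aut(A)\times GL_3$. Hence every linear algebraic group occurs, up
  to the factor $GL_3$, and the classification in degree eight contains that of
  all projective hypersurfaces. All these polynomials satisfy a Cayley identity
  and a local functional equation, and none is equivalent to its Legendre
  transform.
\end{abstract}
\maketitle

Let $f$ be a homogeneous polynomial function of degree $d$ on a complex vector
space $V$ of dimension $n$, and write $f'\colon V\to V^*$ for its differential.
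Suppose that the Hessian determinant of $\ln f$ is not identically zero. Then
$f'/f$ is locally invertible at a general point, and the formula
\begin{equation}\label{equation:legendre}
  f_*\left(\frac{f'(x)}{f(x)}\right)=\frac{1}{f(x)}
\end{equation}
defines, locally on $V^*$, a homogeneous function $f_*$ of degree $d$. This is
the \emph{multiplicative Legendre transform} of Etingof, Kazhdan and Polishchuk
\cite{ekp}, who introduced it in their study of elementary functions with an
elementary Fourier transform. Differentiating \eqref{equation:legendre} gives
\cite[Proposition 3.5]{ekp}
\begin{equation}\label{equation:inverse}
  \frac{f_*'}{f_*}\circ\frac{f'}{f}={\rm id}_V.
\end{equation}
Thus if $f_*$ is rational then $f$ is homaloidal, which means that its polar
map is birational.

\begin{definition}
  We say that $f$ is \emph{EKP-homaloidal} if $\det{\rm Hess}(\ln f)\neq0$ and
  $f_*$ is a polynomial; the name comes from \cite{dolgachev}. Two homogeneous
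  polynomial functions $f_1$ on $V_1$ and $f_2$ on $V_2$ are \emph{equivalent}
  if there is a linear isomorphism $T\colon V_1\to V_2$ such that
  $f_2\circ T\in\C^\times f_1$. We call such a $T$ an \emph{equivalence} from
  $f_1$ to $f_2$.
\end{definition}

\begin{notation}
  We denote by $\PAut(f)\subset PGL(V)$ the group of equivalences from $f$ to
  itself, modulo scalars. For irreducible $f$ it is the stabilizer of the
  hypersurface $\{f=0\}\subset\p(V)$. A polynomial function $R$ on $V^*$ defines
  a differential operator $R(\partial)$ on $V$ with constant coefficients.

  An \emph{algebra} is a nonzero finite dimensional complex vector space $A$
  with a bilinear product $\mu\in A^*\otimes A^*\otimes A$. No identity is
  imposed on $\mu$. We fix an integer $a\geq1$ and put
  \begin{equation*}
    A=\C^a,\qquad M=A^*\otimes A^*\otimes A,\qquad m=8a+9,\qquad N=2^{4a+4}.
  \end{equation*}
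  Note that $N>4m$.
\end{notation}

For prehomogeneous vector spaces and their relative invariants our reference is
\cite{kimura}.

\begin{theorem}\label{theorem:principal}
  There are a representation $V$ of $GL_a\times GL_3$ of dimension $4N$ and a
  $GL_a$-equivariant polynomial map
  \begin{equation*}
    M\longrightarrow S^8V^*,\qquad \mu\longmapsto f_\mu,
  \end{equation*}
  with the following properties, for all $\mu,\nu\in M$.
  \begin{itemize}
    \item[(i)] The polynomial $f_\mu$ is irreducible and EKP-homaloidal.
    \item[(ii)] The action on $V$ induces a bijection from the set of pairs
      $(\varphi,u)\in GL_a\times GL_3$ such that
      $\varphi\colon(A,\mu)\to(A,\nu)$ is an isomorphism of algebras onto the
      set of equivalences from $f_\mu$ to $f_\nu$, modulo scalars. In particular
      $f_\mu$ and $f_\nu$ are equivalent if and only if the two algebras are
      isomorphic, and
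      \begin{equation*}
        \PAut(f_\mu)\simeq\Aut(A,\mu)\times GL_3.
      \end{equation*}
    \item[(iii)] We have $(f_\mu)_*(\partial)f_\mu^{s+1}=b(s)f_\mu^s$, where $b$
      is the monic polynomial of degree eight whose roots are the negatives of
      \begin{equation*}
        1,\quad\frac32,\quad2,\quad\frac{m+2}2,\quad\frac{N-m}2,\quad
        \frac{N-2}2,\quad\frac{N-1}2,\quad\frac N2.
      \end{equation*}
      The Fourier transform of the distribution $|f_\mu|^{2s}$ is
      $|(f_\mu)_*|^{-2s-N}$ times a meromorphic function of $s$.
    \item[(iv)] The polynomials $f_\mu$ and $(f_\mu)_*$ are not equivalent.
  \end{itemize}
\end{theorem}

\noindent
The polynomials are easy to write down. Let $W$ be the spin representation of
$\Spin_m$, with its symmetric bilinear form $(\ ,\ )$ and its Clifford operators
$\gamma_1,\dots,\gamma_m$. Then $V=W^3\oplus W$ and
\begin{gather*}
  f_\mu(x_1,x_2,x_3,y)=\sum_{i=1}^m(\gamma_iz,y)^2-(z,z)(y,y),\\
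  z=\omega(x_2,x_3)x_1+\omega(x_3,x_1)x_2+\omega(x_1,x_2)x_3,
\end{gather*}
for a symplectic form $\omega$ on $W$ which is an affine function of $\mu$.

\begin{remark}
  In \cite[Section 3.4]{ekp} it is asked whether every EKP-homaloidal polynomial
  is a relative invariant of a prehomogeneous vector space, or is at least
  rigid. For cubics this is \cite[Theorem 3.10]{ekp}, whose complete proof is
  due to Chaput and Sabatino \cite{cs}. They show that the symmetries of an
  irreducible EKP-homaloidal cubic act transitively on the complement of its
  zero set, and they recover from the cubic a simple Jordan algebra. They
  propose this as a possible route to a classification in every degree.

  Kogiso and Sato \cite{ks} later showed that the Clifford quartic forms are
  EKP-homaloidal and that most of them are not prehomogeneous. These examples
  left room for a classification: they form a discrete list indexed by Clifford
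  modules, they are invariant under spin groups, and each is equivalent to its
  Legendre transform. The same paper raises the problem of characterizing the
  polynomials which satisfy a local functional equation. In arbitrary degree,
  Wei \cite[Theorem 11.1]{wei} has proved that an irreducible complete
  hyperbolic EKP-homaloidal polynomial is the determinant of a Euclidean Jordan
  algebra.

  Theorem \ref{theorem:principal} shows that, without a hypothesis such as
  hyperbolicity, all algebras take the place of the Jordan algebras. Requiring a
  local functional equation over $\C$ does not change this. Since
  $\dim M>\dim GL_a$ for $a\geq2$, rigidity fails as well. No $f_\mu$ is a
  relative invariant of a prehomogeneous vector space, because
  $\dim\PAut(f_\mu)\leq a^2+9<\dim\p(V)$.

  We do not obtain a classification in degrees four to seven. We do not know
  whether eight is the least degree in which such a theorem holds, nor whether
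  the factor $GL_3$ can be removed.
\end{remark}

\begin{corollary}\label{corollary:principal}
  \begin{itemize}
    \item[(i)] For every complex linear algebraic group $G$ there is an
      irreducible EKP-homaloidal polynomial $f$ of degree eight such that
      $\PAut(f)\simeq G\times GL_3$.
    \item[(ii)] Fix $r\geq1$ and $d\geq2$. To each nonzero form $F$ of degree
      $d$ in $r$ variables one can explicitly attach an irreducible
      EKP-homaloidal polynomial of degree eight, in such a way that two forms
      are equivalent if and only if the attached polynomials are.
  \end{itemize}
\end{corollary}

The proofs rest on a series of lemmas. We first give a way of composing
EKP-homaloidal polynomials, and apply it to a Pfaffian and a Clifford quartic.
We then determine all the equivalences between the resulting polynomials.
Finally we encode an algebra in a symplectic form on $W$. The following notion
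lets us carry along the identities needed for item (iii) of the theorem.

\begin{definition}
  An EKP-homaloidal polynomial $f$ is \emph{exact} if for every integer $s\geq0$
  there is a number $\kappa_f(s)$ such that
  \begin{equation}\label{equation:exact}
    f_*'(\partial)f^{s+1}(x)=\kappa_f(s)\,f(x)^s\,x.
  \end{equation}
\end{definition}

Both sides of \eqref{equation:exact} take values in $V$. The expression
$f^{-s}f_*'(\partial)f^{s+1}$ is polynomial in $s$. Hence $\kappa_f$ is a
polynomial, and \eqref{equation:exact} holds on $\{f\neq0\}$ for all complex
$s$. The last step of the next proof is M.~Sato's argument for prehomogeneous
vector spaces, see \cite{kimura}.

\begin{lemma}\label{lemma:fourier}
  If $f$ is exact, of degree $d$ in $n$ variables, then
  \begin{equation}\label{equation:cayley}
    f_*(\partial)f^{s+1}=\Big(s+\frac nd\Big)\kappa_f(s)f^s,
  \end{equation}
  and the Fourier transform of $|f|^{2s}$ is $\epsilon(s)|f_*|^{-2s-2n/d}$ for
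  some meromorphic function $\epsilon$.
\end{lemma}

\begin{proof}
  The divergence of \eqref{equation:exact} is \eqref{equation:cayley}, by
  Euler's formula. The commutator of $f_*(\partial)$ with a coordinate $x_j$ is
  $(\partial_jf_*)(\partial)$, so the two identities together give
  \begin{equation*}
    f_*(\partial)(x_jf^s)=\Big(s+\frac nd\Big)(\partial_jf_*)(\partial)f^s.
  \end{equation*}
  The meromorphic family of tempered distributions $|f|^{2s}$ satisfies these
  equations and their antiholomorphic counterparts, since it does so for
  ${\rm Re}\,s$ large. Its Fourier transform $\psi_s$ therefore satisfies
  \begin{equation*}
    f_*\,\partial_j\psi_s=-\Big(s+\frac nd\Big)(\partial_jf_*)\,\psi_s
  \end{equation*}
  and the antiholomorphic counterparts. On the connected open set
  $\{f_*\neq0\}$ we get $\psi_s=\epsilon(s)|f_*|^{-2s-2n/d}$, with $\epsilon$
  meromorphic.

  Let $s$ vary in a small disc away from the poles. The difference between the
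  two sides has bounded order and is supported in $\{f_*=0\}$, so it is
  annihilated by $|f_*|^{2k}$ for some $k$. By \eqref{equation:cayley},
  $|f_*|^{2k}\psi_s$ is $\psi_{s-k}$ times a nonzero polynomial in $s$. Hence
  the required equality holds on all of $V^*$ at $s-k$, for general $s$ in the
  disc. It then holds identically by analytic continuation.
\end{proof}

\begin{lemma}\label{lemma:substitution}
  Let $U,W,Y$ be nonzero vector spaces. Let $\Phi\colon U\to W$ be a homogeneous
  polynomial map of degree $k$ such that $P(x,\ell)=\ell(\Phi(x))$ is
  EKP-homaloidal on $U\oplus W^*$. Let $g(w,y)$ be EKP-homaloidal on $W\oplus Y$
  and homogeneous of degree $p$ in $w$.
  \begin{itemize}
    \item[(i)] We have $P_*(\xi,w)=\Phi_*(\xi)(w)$ for a polynomial map
      $\Phi_*\colon U^*\to W^*$, homogeneous of degree $k$. The polynomial
      $f(x,y)=g(\Phi(x),y)$ is EKP-homaloidal, and
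      \begin{equation*}
        f_*(\xi,\eta)=p^{p(1-k)}g_*(\Phi_*(\xi),\eta).
      \end{equation*}
    \item[(ii)] If $P$ and $g$ are exact then so is $f$. With
      $c(t)=\kappa_P(t)/(t+1)$ we have
      \begin{equation*}
        \kappa_f(s)=p^{p(1-k)}\,\kappa_g(s)\prod_{j=0}^{p-1}c(ps+j).
      \end{equation*}
  \end{itemize}
\end{lemma}

\begin{proof}
  By \eqref{equation:legendre}, if a polynomial is homogeneous in a block of
  variables, then its Legendre transform is homogeneous of the same degree in
  the dual block. This gives the shape of $P_*$, and shows that $g_*$ has degree
  $p$ in its first argument. We have $p>0$ because $g'/g$ is dominant. Since
  $P'/P$ is dominant, so is $\Phi$, and thus $f\neq0$.

  Let $f(x,y)\neq0$, and put $(\ell,\eta)=(g'/g)(\Phi(x),y)$ and
  $\xi=\ell\circ d_x\Phi$. Euler's formula gives $P(x,\ell)=p$, so that
  \begin{equation*}
    \frac{f'}f(x,y)=(\xi,\eta),\qquad
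    \frac{P'}P(x,\ell)=\Big(\frac\xi p,\frac{\Phi(x)}p\Big).
  \end{equation*}
  Apply \eqref{equation:legendre} and \eqref{equation:inverse} to $P$. The second
  component of \eqref{equation:inverse} reads
  \begin{equation*}
    \ell=p\,\Phi_*(\xi/p)=p^{1-k}\Phi_*(\xi).
  \end{equation*}
  Thus $(\xi,\eta)$ determines $(\ell,\eta)$. It then determines $(\Phi(x),y)$,
  by \eqref{equation:inverse} for $g$, and finally $x$, by
  \eqref{equation:inverse} for $P$. So $f'/f$ is injective on $\{f\neq0\}$, and
  its Jacobian is not identically zero. The equality $g_*(\ell,\eta)=1/f(x,y)$
  gives the formula for $f_*$. This proves (i).

  For (ii), choose coordinates $w_i$ on $W$ and dual coordinates $\ell_i$, and
  let $\Phi_{*i}$ be the components of $\Phi_*$. We claim that for a homogeneous
  polynomial $G$ on $W$ and an integer $t\geq0$,
  \begin{align}
    \Phi_{*i}(\partial)(G\circ\Phi)&=c(t)\,(\partial_iG)\circ\Phi
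      &&\text{if }\deg G=t+1,\label{equation:first}\\
    \sum_i\Phi_{*i}'(\partial)\big((w_iG)\circ\Phi\big)&=c(t)\,(G\circ\Phi)\,x
      &&\text{if }\deg G=t.\label{equation:second}
  \end{align}
  By linearity we may take for $G$ a power of a linear form $\ell$, so that
  $G\circ\Phi$ is a power of $P(\cdot,\ell)$. The two formulas are then the
  components of \eqref{equation:exact} for $P$, in $W^*$ and in $U$ respectively.
  For the second one we use
  $\partial P^{t+1}/\partial\ell_i=(t+1)(w_i\circ\Phi)P^t$.

  Let $s\geq0$ be an integer, so that $g^{s+1}$ has degree $ps+p$ in $w$. The
  polynomial $\partial g_*/\partial\eta$ has degree $p$ in $\ell$. Applying
  \eqref{equation:first} $p$ times, and then the exactness of $g$, we get
  \begin{equation*}
    \frac{\partial g_*}{\partial\eta}\big(\Phi_*(\partial_x),\partial_y\big)
    f^{s+1}=\kappa_g(s)\prod_{j=0}^{p-1}c(ps+j)\ f^s\,y.
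  \end{equation*}
  This is the component of \eqref{equation:exact} in $Y$. In the same way,
  $p-1$ applications of \eqref{equation:first} give
  \begin{equation*}
    \frac{\partial g_*}{\partial\ell_i}\big(\Phi_*(\partial_x),\partial_y\big)
    f^{s+1}=\kappa_g(s)\prod_{j=1}^{p-1}c(ps+j)\ (w_i\circ\Phi)\,f^s.
  \end{equation*}
  Apply $\Phi_{*i}'(\partial_x)$, sum over $i$, and use \eqref{equation:second}
  with $t=ps$. By the chain rule for $\partial f_*/\partial\xi$, the result is
  the component of \eqref{equation:exact} in $U$.
\end{proof}

\begin{remark}
  When $P$ is a determinant expanded along one column, the passage from $g$ to
  $f$ is a castling transform in the sense of Sato and Kimura \cite{sk}. Pulling
  back a local functional equation by a nonlinear map is an idea of F.~Sato
  \cite{fsato}, who used quadratic maps tied to the given polynomial by a
  duality condition. In Lemma \ref{lemma:substitution} no relation between
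  $\Phi$ and $g$ is required. We shall store an algebra in their relative
  position.
\end{remark}

Let $\omega$ be a symplectic form on a vector space $W$ of dimension $N$. For
$X=(x_1,x_2,x_3)\in W^3=W\otimes\C^3$ we put
\begin{equation*}
  \Phi_\omega(X)=\omega(x_2,x_3)x_1+\omega(x_3,x_1)x_2+\omega(x_1,x_2)x_3.
\end{equation*}
This map is trilinear and alternating, so $u\in GL_3$ multiplies it by $\det u$.
It is surjective, since
\begin{equation}\label{equation:onto}
  \Phi_\omega(X)=x_3\quad\text{if}\quad
  \omega(x_1,x_2)=1,\ \ \omega(x_1,x_3)=\omega(x_2,x_3)=0.
\end{equation}
We denote by $\omega^*$ the form on $W^*$ corresponding to $\omega$ under the
isomorphism $x\mapsto\omega(\cdot,x)$.

\begin{lemma}\label{lemma:pfaffian}
  The polynomial $P(X,\ell)=\ell(\Phi_\omega(X))$ is EKP-homaloidal and exact. We
  have $(\Phi_\omega)_*=\Phi_{\omega^*}$ and
  $\kappa_P(s)=(s+1)(s+3)(s+N-2)$.
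\end{lemma}

\begin{proof}
  Write $\ell=\omega(\cdot,x_4)$. Then $P$ is the Pfaffian of the $4\times4$
  matrix $(\omega(x_i,x_j))$. By Witt's theorem $Sp(W)\times GL_4$ acts
  transitively on $\{P\neq0\}\subset W^4$, and $P$ is a relative invariant. The
  same is true on $(W^*)^4$ for the Pfaffian $Q$ of $(\omega^*(\xi_i,\xi_j))$,
  which has the inverse character.

  Take as base point $o$ a quadruple with $\omega(x_1,x_2)=\omega(x_3,x_4)=1$ and
  $\omega(x_i,x_j)=0$ for $i\leq2<j$. Under $W^*\simeq W$ we have
  $(P'/P)(o)=(x_2,-x_1,x_4,-x_3)$, where $Q$ takes the value $1$. By
  equivariance $P'/P$ is dominant and $P_*=Q$. The variable $w\in W$ dual to
  $\ell$ is given by $\xi_4=\omega(w,\cdot)$, and then
  $\omega^*(\xi,\xi_4)=\xi(w)$. Hence $(\Phi_\omega)_*=\Phi_{\omega^*}$.

  The map $P^{-s}P_*'(\partial)P^{s+1}$ from $\{P\neq0\}$ to $W^4$ is
  equivariant. Let $W_0$ be the span of the four vectors of $o$. The stabilizer
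  of $o$ is isomorphic to $Sp(W_0)\times Sp(W_0^\perp)$, and as a representation
  of this group
  \begin{equation*}
    W^4=(W_0\otimes W_0^*)\oplus(W_0^\perp\otimes W_0^*).
  \end{equation*}
  Its only fixed vectors are the multiples of $o$. Hence our equivariant map is
  a multiple of the identity, and $P$ is exact. Finally
  \begin{equation*}
    P_*(\partial)P^{s+1}=(s+1)(s+3)(s+N-2)(s+N)P^s
  \end{equation*}
  by \cite[(2.21)]{css}, which is also case (13) in the table of
  \cite[Appendix]{kimura}. Comparison with \eqref{equation:cayley} gives
  $\kappa_P$.
\end{proof}

From now on $E$ is a vector space of dimension $m$ with a nondegenerate
symmetric bilinear form, and $W$ is its spin module, of dimension $N$. Clifford
multiplication is a linear map $\gamma\colon E\to\End(W)$ with
$\gamma(v)^2=(v,v)$. We write $\gamma_1,\dots,\gamma_m$ for the images of an
orthonormal basis. The products $\gamma_i\gamma_j$ generate the algebra
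$\End(W)$.

Since $m\equiv1\bmod8$, there is a nondegenerate symmetric form $(\ ,\ )$ on $W$
for which every $\gamma(v)$ is symmetric, see \cite[Section 2.1]{ks}. We use it
to identify $W$ with $W^*$, and we put $q(z)=(z,z)$. The group $\Spin(E)$ acts on
$W$ by isometries. If $\sigma\in\Spin(E)$ has image $\rho\in SO(E)$, then
$\sigma\gamma(v)\sigma^{-1}=\gamma(\rho v)$. Hence $\Spin(E)$ preserves the
quartic
\begin{equation*}
  g(z,y)=\sum_{i=1}^m(\gamma_iz,y)^2-q(z)q(y)
\end{equation*}
on $W\oplus W$. Up to a constant, this is one of the Clifford quartic forms,
which are shown to be EKP-homaloidal in \cite[Section 4.3]{ks}. We repeat the
computation because we also need exactness.

\begin{lemma}\label{lemma:quartic}
  The polynomial $g$ is EKP-homaloidal and exact. We have $g_*=g/16$ and
  \begin{equation*}
    \kappa_g(s)=(s+1)\Big(s+\frac{m+2}2\Big)\Big(s+\frac{N-m}2\Big).
  \end{equation*}
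\end{lemma}

\begin{proof}
  Put $B_i=(\gamma_iz,y)$ and $\beta=\sum B_i\gamma_i$. Then
  $g'=2(z^\sharp,y^\sharp)$, where
  \begin{equation*}
    z^\sharp=\beta y-q(y)z,\qquad y^\sharp=\beta z-q(z)y.
  \end{equation*}
  We have $\beta^2=\sum B_i^2=(\beta z,y)$ and
  $\gamma_i\beta+\beta\gamma_i=2B_i$. Expanding with these rules gives
  \begin{equation}\label{equation:sharp}
    \begin{gathered}
      (\gamma_iz^\sharp,y^\sharp)=gB_i,\qquad q(z^\sharp)=-g\,q(y),\qquad
      q(y^\sharp)=-g\,q(z),\\
      \beta y^\sharp+q(z)z^\sharp=gz,\qquad \beta z^\sharp+q(y)y^\sharp=gy.
    \end{gathered}
  \end{equation}
  Hence $g(z^\sharp,y^\sharp)=g^3$ and
  $(z^{\sharp\sharp},y^{\sharp\sharp})=g^2\cdot(z,y)$. It follows that $g'/g$ is
  an involution and that $g(g'/g)=16/g$.

  Let $D_i=(\gamma_i\nabla_z,\nabla_y)$ and $r=(N-m)/2$. From
  $\sum_j\gamma_j\gamma_i\gamma_j=(2-m)\gamma_i$ we get $D_ig=4rB_i$, and we
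  also have $q(\nabla_y)g=-4r\,q(z)$. Together with the first line of
  \eqref{equation:sharp} this gives
  \begin{align*}
    D_i\,g^{s+1}&=4(s+1)(s+r)B_i\,g^s,\\
    q(\nabla_y)\,g^{s+1}&=-4(s+1)(s+r)q(z)\,g^s.
  \end{align*}
  The first component of $g'(\partial)$ is
  $2\sum_i\gamma_i\nabla_yD_i-2\nabla_z\,q(\nabla_y)$. It sends $g^{s+1}$ to
  $8(s+1)(s+r)$ times
  \begin{align*}
    \sum_i\gamma_i\nabla_y(B_ig^s)+\nabla_z(q(z)g^s)
    &=(m+2)g^sz+2sg^{s-1}\big(\beta y^\sharp+q(z)z^\sharp\big)\\
    &=(m+2+2s)g^sz.
  \end{align*}
  The second component is obtained by exchanging $z$ and $y$.
\end{proof}

The Lie algebra of symmetries of a Clifford quartic form is computed in
\cite[Section 3]{ks}. We need a statement about the group itself.

\begin{lemma}\label{lemma:symmetries}
  \begin{itemize}
    \item[(i)] If $z\neq0$ then the quadratic form $g(z,\cdot)$ is not zero.
    \item[(ii)] Let $\alpha,\delta\in GL(W)$ be such that $g(\alpha z,\delta y)$
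      is a constant multiple of $g(z,y)$. Then $\alpha$ and $\delta$ are scalar
      multiples of one and the same element of $\Spin(E)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The rank of $g(z,\cdot)$ is at least $N-m$ if $q(z)\neq0$, and at most $m$ if
  $q(z)=0$. In the second case $g(z,\cdot)$ is given by the tensor
  $(\sum\gamma_i\otimes\gamma_i)(z\otimes z)$. The operator
  $\sum\gamma_i\otimes\gamma_i$ is a sum of an odd number of commuting
  involutions, so it is invertible. This proves (i).

  In (ii), the rank estimate shows that $\alpha$ preserves the quadric
  $\{q=0\}$, and by symmetry so does $\delta$. After rescaling we may assume that
  both are isometries. Put $\varepsilon_i=\delta^{-1}\gamma_i\alpha$. For some
  constant $c$ we have
  \begin{equation*}
    \sum(\varepsilon_iz,y)^2-c\sum(\gamma_iz,y)^2=(1-c)q(z)q(y).
  \end{equation*}
  The left hand side has rank at most $2m<N$ in $y$, so $c=1$. Therefore
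  \begin{equation}\label{equation:squares}
    \sum(\varepsilon_iz)^2=\sum(\gamma_iz)^2\quad\text{in }S^2W,
    \text{ for all }z\in W.
  \end{equation}

  Fix $z$ with $q(z)\neq0$. The vectors $\gamma_iz$ are pairwise orthogonal and
  not isotropic, so they span a subspace $L$ of dimension $m$. By
  \eqref{equation:squares} there is a unique orthogonal matrix $R$ such that
  $\varepsilon_iz=\gamma_i^Rz$, where $\gamma_i^R=\sum_jR_{ij}\gamma_j$. We may
  replace $\gamma_i$ by $\gamma_i^R$ in the identity \eqref{equation:squares}.
  Differentiating it at $z$ gives
  \begin{equation*}
    \sum_i(\gamma_i^Rz)\cdot\big((\varepsilon_i-\gamma_i^R)w\big)=0
    \quad\text{for all }w\in W.
  \end{equation*}
  Contracting with the linear forms which vanish on $L$, we see that
  $\varepsilon_i-\gamma_i^R$ takes values in $L$. So its rank is at most $m$.

  If another choice of $z$ gives the matrix $R'$, then
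  $\gamma_i^R-\gamma_i^{R'}$ has rank at most $2m<N/2$. But $\gamma(v)$ has rank
  at least $N/2$ when $v\neq0$, because
  $\gamma(v)\gamma(v')+\gamma(v')\gamma(v)$ is invertible for a suitable $v'$.
  Hence $R$ does not depend on $z$, and $\varepsilon_i=\gamma_i^R$.

  As $m$ is odd, we may assume that $\det R=1$ after changing the sign of
  $\delta$. Choose $\sigma\in\Spin(E)$ with
  $\sigma^{-1}\gamma_i\sigma=\gamma_i^R$ for all $i$. Then
  $\gamma_i(\alpha\sigma^{-1})\gamma_i=\delta\sigma^{-1}$ for all $i$. So
  $\alpha\sigma^{-1}$ commutes with every $\gamma_i\gamma_j$ and is a scalar,
  and $\delta\sigma^{-1}$ is the same scalar.
\end{proof}

\begin{definition}
  Let $\Omega$ be an invertible skew-symmetric operator on $W$, and let
  $\omega(x,x')=(\Omega x,x')$. On $V=W^3\oplus W$ we define
  \begin{equation*}
    F_\Omega(X,y)=g(\Phi_\omega(X),y).
  \end{equation*}
  The group $\Spin(E)\times GL_3$ acts on $V$ by
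  $(\sigma,u)(X,y)=((\sigma\otimes u)X,\sigma y)$.
\end{definition}

It follows from the definition that
\begin{equation}\label{equation:equivariance}
  F_{\sigma\Omega\sigma^{-1}}\circ(\sigma,u)=(\det u)^2F_\Omega,\qquad
  F_{c\Omega}=c^2F_\Omega.
\end{equation}

\begin{corollary}\label{corollary:octic}
  The polynomial $F_\Omega$ has degree eight and is irreducible, EKP-homaloidal
  and exact. Its Legendre transform is $2^{-8}F_{\Omega^{-1}}$, and
  $(s+N/2)\kappa_{F_\Omega}(s)$ is the polynomial $b(s)$ of Theorem
  \ref{theorem:principal}.
\end{corollary}

\begin{proof}
  The form $\omega^*$ corresponds to the operator $-\Omega^{-1}$. So everything
  except irreducibility follows from Lemmas \ref{lemma:substitution},
  \ref{lemma:pfaffian} and \ref{lemma:quartic}, with $k=3$, $p=2$ and
  $c(t)=(t+3)(t+N-2)$.

  For general $X$ the quadratic form $F_\Omega(X,\cdot)$ has rank at least
  $N-m\geq3$. Thus in any factorization of $F_\Omega$ one factor depends only on
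  $X$. By Lemma \ref{lemma:symmetries} (i), $\Phi_\omega$ vanishes wherever this
  factor does. It remains to see that the components of $\Phi_\omega$ have no
  common factor. Their greatest common divisor is invariant under $SL_3$, so its
  degree is $0$ or $3$. It is not $3$, because the image of $\Phi_\omega$ is not
  a line.
\end{proof}

\begin{lemma}\label{lemma:multiplicity}
  The set of points of $V$ at which $F_\Omega$ vanishes to order at least six is
  \begin{equation*}
    \{X=0\}\ \cup\ \{y=0,\ \rk X\leq1\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $g(z;y,y')=\sum(\gamma_iz,y)(\gamma_iz,y')-q(z)(y,y')$. At a point $(X,y)$
  we have
  \begin{equation}\label{equation:expansion}
    F_\Omega(X+X',y+y')=g(z,y)+2g(z;y,y')+g(z,y'),
  \end{equation}
  where $z=\Phi_\omega(X+X')$. The three terms have different degrees in $y'$, so
  the order of $F_\Omega$ at $(X,y)$ is the least of their orders in $(X',y')$.
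  If $X=0$, all three have order at least six. In general, if $\Phi_\omega$
  vanishes to order $j$ at $X$, the third term has order exactly $2j+2$ by Lemma
  \ref{lemma:symmetries} (i).

  Suppose that $\rk X\geq2$. Using $GL_3$ we may assume that $x_1$ and $x_2$ are
  independent. The linear map $\Phi_\omega(x_1,x_2,\cdot)$ is then nonzero, so
  $j\leq1$ and the order is at most four.

  Suppose that $\rk X=1$, say $X=(x,0,0)$. Then $j=2$, and the initial form of
  $z$ is $\Phi_\omega(x,x_2',x_3')$. By \eqref{equation:onto}, its values include
  a dense subset of the hyperplane $\{\omega(x,\cdot)=0\}$. If $y=0$, only the
  third term of \eqref{equation:expansion} is present, and the order is six. If
  $y\neq0$, choose $y'$ with $(y,y')\neq0$. The quadratic form $g(\cdot\,;y,y')$
  has rank at least $N-2m>2$, so it does not vanish on a hyperplane. The second
  term of \eqref{equation:expansion} then has order five.
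\end{proof}

\begin{lemma}\label{lemma:equivalences}
  The equivalences from $F_\Omega$ to $F_{\Omega'}$ are the nonzero scalar
  multiples of the maps $(\sigma,u)\in\Spin(E)\times GL_3$ such that
  $\sigma\Omega\sigma^{-1}\in\C^\times\Omega'$.
\end{lemma}

\begin{proof}
  These maps are equivalences by \eqref{equation:equivariance}. Conversely, an
  equivalence $T$ preserves the set described in Lemma \ref{lemma:multiplicity}.
  It preserves each of its two irreducible components, since their dimensions
  are $N$ and $N+2$. The second component spans $W\otimes\C^3$, and is the cone
  over the Segre variety $\p(W)\times\p^2$. Hence
  \begin{equation*}
    T(X,y)=((\alpha\otimes u)X,\delta y)
  \end{equation*}
  for some $\alpha,\delta\in GL(W)$ and $u\in GL_3$.

  Let $\omega$ and $\omega'$ be the forms given by $\Omega$ and $\Omega'$, and
  put $\omega''=\alpha^*\omega'$. For some $c\neq0$ we have
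  \begin{equation}\label{equation:comparison}
    g(\alpha\Phi_{\omega''}(X),\delta y)=c\,g(\Phi_\omega(X),y).
  \end{equation}
  By Lemma \ref{lemma:symmetries} (i), the maps $\Phi_{\omega''}$ and
  $\Phi_\omega$ have the same zeros. Three independent vectors form a zero of
  $\Phi_\omega$ exactly when they span an $\omega$-isotropic subspace. Since
  $N\geq6$, every isotropic plane lies in an isotropic subspace of dimension
  three. So $\omega$ and $\omega''$ define the same orthogonality relation, and
  they are proportional.

  As $\Phi_\omega$ is surjective, \eqref{equation:comparison} now says that
  $g(\alpha z,\delta y)$ is a multiple of $g(z,y)$. By Lemma
  \ref{lemma:symmetries} (ii), $\alpha$ and $\delta$ are multiples of some
  $\sigma\in\Spin(E)$. Their ratio can be absorbed in $u$. The proportionality of
  $\omega$ and $\omega''$ means that
  $\sigma\Omega\sigma^{-1}\in\C^\times\Omega'$.
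\end{proof}

It remains to choose $\Omega$. Let $A_1,\dots,A_4$ be four copies of $A$, and let
$A_5,\dots,A_8$ be four copies of $\C$. Since $m=8a+9$, we can write $E$ as an
orthogonal sum
\begin{equation*}
  E=\C e\oplus\bigoplus_{i=1}^8(A_i\oplus A_i^*),
\end{equation*}
where $(e,e)=1$ and the subspaces $A_i$ and $A_i^*$ are isotropic and in duality.
Through the exterior product we regard $A_i^*\otimes A_j$ as a subspace of
$\Lambda^2E$, and $A_i^*\otimes A_j^*\otimes A_k$, for $i\neq j$, as a subspace
of $\Lambda^3E$.

The group $GL_a$ acts on $E$ through $A_1,\dots,A_4$ and their duals, and
trivially on the other summands. The resulting homomorphism $GL_a\to SO(E)$ is
trivial on fundamental groups, because the number of copies is even. So it lifts
to $\Spin(E)$, and this defines the action of $GL_a\times GL_3$ on $V$.

Put $\lambda_i=2^{8-i}$. Choose a basis $(v_{ij})_j$ of $A_i$, with dual basis
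$(v_{ij}^*)_j$, and let
\begin{equation*}
  h=\sum_{i,j}\lambda_i\,v_{ij}\wedge v_{ij}^*\in\Lambda^2E.
\end{equation*}
Under the usual identification $\Lambda^2E=\mathfrak{so}(E)$, it acts by
$\lambda_i$ on $A_i$, by $-\lambda_i$ on $A_i^*$ and by $0$ on $e$.

When $A_i$ and $A_j$ are both among the first four summands, or both among the
last four, let $\iota_{ij}\in A_i^*\otimes A_j$ be the identity map. We view
$\mu\in M$ as an element of $A_2^*\otimes A_3^*\otimes A_1$, and the
multiplication of $\C$ as an element $\mu_\C$ of
$A_6^*\otimes A_7^*\otimes A_5$. Put
\begin{equation*}
  \theta_\mu=e\wedge(\iota_{12}+\iota_{13}+\iota_{14})+\mu
  +e\wedge(\iota_{56}+\iota_{57}+\iota_{58})+\mu_\C\ \in\Lambda^3E.
\end{equation*}
The device of singling out summands by distinct eigenvalues is also used in
\cite{gp}.

\begin{lemma}\label{lemma:encoding}
  Let $\mu,\nu\in M$ and $\rho\in SO(E)$. Then $\rho(h+\theta_\mu)$ is
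  proportional to $h+\theta_\nu$ if and only if $\rho$ is the image of an element
  $\varphi\in GL_a$ which is an isomorphism $(A,\mu)\to(A,\nu)$.
\end{lemma}

\begin{proof}
  For $\varphi\in GL_a$ we have $\varphi(h+\theta_\mu)=h+\theta_{\varphi\mu}$,
  which gives one implication. Suppose now that $\rho h=ch$ and
  $\rho\theta_\mu=c\theta_\nu$. The eigenvalues of $h$ of largest modulus are
  $\pm\lambda_1$, so $c=\pm1$. Moreover $\rho$ preserves the kernel $\C e$ of
  $h$.

  If $c=-1$, then $\rho$ exchanges $A_i$ and $A_i^*$ for every $i$. So
  $\rho\theta_\mu$ has a nonzero component in $e\wedge(A_2^*\otimes A_1)$, while
  $\theta_\nu$ has none. Hence $c=1$.

  Then $\rho$ acts on each $A_i$ by some $\rho_i$, and on $A_i^*$ by the
  contragredient. Since $\det\rho=1$, it fixes $e$. It must therefore send each
  of the eight terms of $\theta_\mu$ to the corresponding term of $\theta_\nu$.
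  The first three terms give $\rho_1=\rho_2=\rho_3=\rho_4$. The fourth shows that
  this map is an isomorphism $(A,\mu)\to(A,\nu)$. In the same way
  $\rho_5=\dots=\rho_8$ is an automorphism of the algebra $\C$, that is, the
  identity.
\end{proof}

We now have everything needed for the main result.

\begin{proof}[Proof of Theorem \ref{theorem:principal}]
  Extend $\gamma$ to $\Lambda^2E\oplus\Lambda^3E$ by antisymmetrization. This map
  is equivariant under $\Spin(E)$. It sends the basis obtained from our
  orthonormal basis of $E$ to the operators $\gamma_i\gamma_j$, for $i<j$, and
  $\gamma_i\gamma_j\gamma_k$, for $i<j<k$. These operators are skew-symmetric.
  They are linearly independent, because a nonempty product of at most six
  distinct $\gamma_i$ has trace zero. Put
  \begin{equation*}
    \Omega_\mu=\gamma(h+\theta_\mu).
  \end{equation*}

  We first compute the spectrum $\Sigma$ of $\Omega_\mu$. For $t\neq0$, consider
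  the element of $SO(E)$ which fixes $e$, acts by $t^{-3}$ on $A_1$ and $A_5$ and
  by $t^{-2}$ on the other $A_i$, and acts on their duals by the inverse scalars.
  It sends $h+\theta_\mu$ to $h+t\theta_\mu$. So $\Omega_\mu$ is conjugate to
  $\gamma(h+t\theta_\mu)$ for all $t\neq0$, and it has the same characteristic
  polynomial as $\gamma(h)$. The $4a+4$ operators
  $\gamma(v_{ij}\wedge v_{ij}^*)$ are commuting involutions. Every choice of
  signs occurs as a system of joint eigenvalues, by the description of the
  weights of the spin module. Hence
  \begin{equation*}
    \Sigma=\Big\{\sum_{i,j}\pm\lambda_i\Big\},
  \end{equation*}
  with one independent sign for each pair $(i,j)$. The term $\lambda_8=1$ occurs
  once and all the others are even, so $\Sigma$ consists of odd integers. In
  particular $\Omega_\mu$ is invertible, and we can define
  \begin{equation*}
    f_\mu=F_{\Omega_\mu}.
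  \end{equation*}
  The map $\mu\mapsto f_\mu$ is polynomial, of degree at most two, and it is
  $GL_a$-equivariant by \eqref{equation:equivariance}.

  Items (i) and (iii) follow from Corollary \ref{corollary:octic} and Lemma
  \ref{lemma:fourier}, since $n/d=N/2$.

  We turn to (ii). The map $\gamma$ is injective and equivariant on
  $\Lambda^2E\oplus\Lambda^3E$, and the kernel of $\Spin(E)\to SO(E)$ acts on $V$
  by $\pm1$. So by Lemmas \ref{lemma:equivalences} and \ref{lemma:encoding}, the
  equivalences from $f_\mu$ to $f_\nu$ are the scalar multiples of the pairs
  $(\varphi,u)$ with $\varphi\mu=\nu$. If a pair $(\varphi,u)$ acts on $V$ by a
  scalar, then $\varphi$ acts on $W$ by a scalar, hence trivially on $E$. Thus
  $\varphi=1$, and then $u=1$. This gives the required bijection. For $\mu=\nu$
  it is a bijective morphism of complex algebraic groups, hence an isomorphism.

  Finally, suppose that $f_\mu$ is equivalent to
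  $(f_\mu)_*=2^{-8}F_{\Omega_\mu^{-1}}$. By Lemma \ref{lemma:equivalences} there
  is a constant $c$ such that $t\mapsto c/t$ permutes $\Sigma$. Since
  $\Sigma=-\Sigma$, we may take $c>0$. Then $c=t_0t_1$, where $t_0$ and $t_1$ are
  the least and the greatest positive elements of $\Sigma$. Changing the sign of
  $\lambda_8$ or of $\lambda_7$ in the sum which gives $t_1$, we see that $t_1-2$
  and $t_1-4$ are positive elements of $\Sigma$. So $t_0<t_1-2$, and
  \begin{equation*}
    \frac{c}{t_1-2}=t_0+\frac{2t_0}{t_1-2}
  \end{equation*}
  is an element of $\Sigma$ lying strictly between the odd integers $t_0$ and
  $t_0+2$. This contradiction proves (iv).
\end{proof}

\begin{remark}
  The proof shows that $f_\mu$ is equivalent to $F_{\gamma(h+t\theta_\mu)}$ for
  every $t\neq0$. So all algebras of dimension $a$ are already represented in
  any neighbourhood of the single EKP-homaloidal polynomial $F_{\gamma(h)}$.
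\end{remark}

To pass from algebras to groups we use the following theorem of Gordeev and
Popov, which we state over $\C$.

\begin{theorem}\cite[Theorem 1]{gp}\label{theorem:gp}
  Every complex linear algebraic group is isomorphic, as an algebraic group, to
  the automorphism group of a finite dimensional simple algebra, not necessarily
  associative.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{corollary:principal}]
  Item (i) follows from Theorem \ref{theorem:gp} and from items (i) and (ii) of
  Theorem \ref{theorem:principal}.

  For (ii), let $\mathfrak m$ be the ideal generated by the variables in the
  polynomial ring in $r$ variables. To $F$ we attach the graded algebra
  \begin{equation*}
    R_F=\mathfrak m/\big((F)+\mathfrak m^{d+1}\big),
  \end{equation*}
  whose dimension $a$ depends only on $r$ and $d$. Equivalent forms give
  isomorphic algebras. Conversely, $R_F$ is the graded algebra associated with
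  its own filtration by powers. So an isomorphism $R_{F_1}\to R_{F_2}$ induces a
  graded isomorphism, which is a linear substitution carrying $F_1$ to a multiple
  of $F_2$. Choose a basis of $R_F$, let $\mu\in M$ be its product in this basis,
  and attach to $F$ the polynomial $f_\mu$. The claim now follows from Theorem
  \ref{theorem:principal} (ii).
\end{proof}

\begin{thebibliography}{EKP02}

\bibitem[CS10]{cs}
Pierre-Emmanuel Chaput and Pietro Sabatino.
\newblock On homaloidal polynomial functions of degree 3 and prehomogeneous
  vector spaces.
\newblock arXiv:1011.5975, 2010.

\bibitem[CSS13]{css}
Sergio Caracciolo, Alan~D. Sokal, and Andrea Sportiello.
\newblock Algebraic/combinatorial proofs of {C}ayley-type identities for
  derivatives of determinants and pfaffians.
\newblock {\em Adv. in Appl. Math.}, 50:474--594, 2013.

\bibitem[Dol00]{dolgachev}
Igor~V. Dolgachev.
\newblock Polar {C}remona transformations.
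\newblock {\em Michigan Math. J.}, 48:191--202, 2000.

\bibitem[EKP02]{ekp}
Pavel Etingof, David Kazhdan, and Alexander Polishchuk.
\newblock When is the {F}ourier transform of an elementary function elementary?
\newblock {\em Selecta Math. (N.S.)}, 8(1):27--66, 2002.

\bibitem[GP03]{gp}
Nikolai~L. Gordeev and Vladimir~L. Popov.
\newblock Automorphism groups of finite dimensional simple algebras.
\newblock {\em Ann. of Math. (2)}, 158:1041--1065, 2003.

\bibitem[Kim03]{kimura}
Tatsuo Kimura.
\newblock {\em Introduction to prehomogeneous vector spaces}, volume 215 of
  {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 2003.

\bibitem[KS16]{ks}
Takeyoshi Kogiso and Fumihiro Sato.
\newblock Clifford quartic forms and local functional equations of
  non-prehomogeneous type.
\newblock {\em J. Math. Sci. Univ. Tokyo}, 23:791--866, 2016.

\bibitem[Sat07]{fsato}
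Fumihiro Sato.
\newblock Quadratic maps and nonprehomogeneous local functional equations.
\newblock {\em Comment. Math. Univ. St. Pauli}, 56:163--184, 2007.

\bibitem[SK77]{sk}
Mikio Sato and Tatsuo Kimura.
\newblock A classification of irreducible prehomogeneous vector spaces and their
  relative invariants.
\newblock {\em Nagoya Math. J.}, 65:1--155, 1977.

\bibitem[Wei26]{wei}
Dongsheng Wei.
\newblock Riesz kernels of hyperbolic polynomials: positivity, admissible
  exponents and {J}ordan rigidity.
\newblock arXiv:2609.31592, 2026.

\end{thebibliography}
\end{document}
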